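\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\title[A short proof that saddle hyperbolicity implies hyperbolicity]{A short proof that saddle hyperbolicity implies hyperbolicity for polynomial automorphisms of $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cd}{{\mathbb{C}^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\fr}{\partial}
\newcommand{\fri}{\partial_{\,\mathrm{i}}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem}
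\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Dujardin proved that if a polynomial automorphism of $\cd$ is uniformly hyperbolic on the closure $J^*$ of its saddle points, then $J^*$ is the whole Julia set. We give a short proof, based on the maximum principle, which handles dissipative and conservative maps together.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial automorphism of $\cd$ with non-trivial dynamics, that is, of dynamical degree $d\geq 2$. Two compact invariant sets play for $f$ the role of the Julia set of a polynomial. The larger one, $J=J^+\cap J^-$, is where normality fails in both directions of time. The smaller one, $J^*$, is the closure of the saddle periodic points.

Bedford and Smillie \cite{bs1} call $f$ \emph{hyperbolic} when $J$ is a hyperbolic set, and they showed that $J=J^*$ for such maps. However, criteria based on periodic points, such as those of \cite{bd}, first give hyperbolicity only on $J^*$. The following theorem of Dujardin \cite{saddle} shows that this is enough. Our purpose is to give a simpler proof of it.

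\begin{mainthm}
If $f$ is a polynomial automorphism of $\cd$ with non-trivial dynamics and $J^*$ is a hyperbolic set for $f$, then $J=J^*$. In particular $f$ is hyperbolic.
\end{mainthm}

The statement goes back to Forn\ae ss \cite{fornaess}, who considered the case $\abs{\jac(f)}\neq 1$, but his argument has a gap. Guerini and Peters \cite{gp} proved it for $\abs{\jac(f)}<d^{-2}$, under a weaker form of hyperbolicity. As far as we know, the only complete proof is that of \cite{saddle}. For dissipative maps it combines an ergodic closing lemma \cite{closing}, the connectivity theory of \cite{bs6}, laminar currents, holomorphic motions and balayage. Conservative maps are then reached by perturbation, through the stability theory of \cite{dl}.

The proof below needs none of these tools. Besides the stable manifold theorem, it uses only the classical facts listed in \S\ref{subs:facts}. In Section~\ref{sec:local} we show that $J^*$ is open in $J$. The difficulty is that a global stable manifold might come back very close to $J^*$ along a piece which is not a local stable manifold. Such a piece misses $J^*$, so the Green function is harmonic on it. We exclude this by comparing the Green function with a pluriharmonic \emph{barrier}. The barrier is the sum of two functions of one variable, placed at the two ends of a long orbit segment. In Section~\ref{sec:global} we conclude by a trapping argument. The Jacobian appears only there, through the normalization $\abs{\jac(f)}\leq 1$.

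Several ideas have earlier sources. Barriers are a weak local form of peak functions. They are suggested by the fact that $J^*$ is the Shilov boundary of the set of bounded orbits (see \cite{bt2, bs3}). Adding a function of the stable coordinate to a function of the unstable one is modelled on the cross theorem for separately analytic functions \cite{siciak}. The conclusions of Step~\ref{step:boundary} are known (see \cite[\S 9]{bls}, \cite[Lemma 5.1]{dl} and \cite{fornaess, saddle}), and we derive them anew from the barriers. In Section~\ref{sec:global}, the volume argument is due to Friedland and Milnor \cite{fm}, and the trapping argument is close to one in \cite{fornaess}. The new ingredients are the barriers of Step~\ref{step:barrier} and their use in Step~\ref{step:isolated}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and classical facts}\label{subs:facts}
Using \cite{fm}, we choose coordinates in which $f$ is a product of H\'enon maps. Let $K^\pm$ be the set of points whose orbit under $f^{\pm1}$ is bounded, and put
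$$K=K^+\cap K^-,\qquad J^\pm=\fr K^\pm,\qquad J=J^+\cap J^-.$$
The following facts hold with no hyperbolicity assumption.
\begin{enumerate}[(F1)]
\item The Green functions $G^\pm=\lim d^{-n}\log^+\norm{f^{\pm n}}$ are continuous, non-negative and plurisubharmonic, and $G^\pm\circ f^{\pm1}=d\,G^\pm$. The function $G^\pm$ vanishes exactly on $K^\pm$ and is pluriharmonic elsewhere. The function
$$G=\max(G^+,G^-)$$
tends to $+\infty$ at infinity, so $K=\set{G=0}$ is compact \cite{bs1}.
\item The equilibrium measure $(dd^cG)^2$ is non-zero and its support is contained in $J^*$ \cite{bs1, bs3}. (Equality holds by \cite{bls}, but we do not need it.)
\item If $p$ is a saddle periodic point, then $W^s(p)$ is biholomorphic to $\cc$ and its closure is $J^+$. Likewise $W^u(p)\simeq\cc$ has closure $J^-$ \cite{bs2}. In particular $J^*\subset J$.
\end{enumerate}
These facts are symmetric under $f\leftrightarrow f^{-1}$, which preserves $G$, $K$, $J$ and $J^*$. We also use two standard results of potential theory.
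\begin{enumerate}[(P1)]
\item \emph{The Walsh--Lebesgue theorem} \cite[Chap.~II]{gamelin}. If $L\subset\cc$ is compact and $\cc\setminus L$ is connected, then every continuous real function on $\fr L$ is a uniform limit of real parts of polynomials.
\item \emph{The Bedford--Taylor minimum principle} \cite{bt1}. Let $Q\subset\cd$ be a bounded open set, and let $g,h$ be continuous on $\overline Q$ and plurisubharmonic in $Q$. If $(dd^cg)^2=0$ in $Q$ and $h\leq g$ on $\fr Q$, then $h\leq g$ in $Q$.
\end{enumerate}

\subsection{Hyperbolicity and stable slices}
From now on $J^*$ is a hyperbolic set: over $J^*$ the tangent bundle splits into continuous invariant line bundles $E^s\oplus E^u$, respectively uniformly contracted and expanded. For $a\in J^*$ the stable manifold
$$W^s(a)=\set{x:\ \norm{f^n(x)-f^n(a)}\to 0 \text{ as } n\to+\infty}$$
is an injectively immersed Riemann surface contained in $K^+$. Its topology as a Riemann surface is called \emph{intrinsic}, and $\fri$ denotes the boundary for this topology. For $r>0$ we put
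$$W^s_r(a)=\set{x:\ \norm{f^n(x)-f^n(a)}\leq r\text{ for all }n\geq 0},\qquad W^s_r(J^*)=\bigcup_{a\in J^*}W^s_r(a).$$
Both sets are compact. Unstable objects are defined in the same way, using $f^{-1}$.

The stable manifold theorem (see \cite[Chap.~6]{shub}, and \cite{bs1} for the holomorphic setting) provides $\delta>0$ and $\eta>0$ such that the following properties, and their unstable counterparts, hold for all $a,b\in J^*$.
\begin{enumerate}[(H1)]
\item $W^s_{2\delta}(a)$ is contained in a disk $D^s(a)\subset W^s(a)$, which is a holomorphic graph over a closed round disk in the line $a+E^s(a)$.
\item $W^s_{2\delta}(a)\cap W^u_{2\delta}(b)$ contains at most one point.
\item The intrinsic connected component of $a$ in $W^s(a)\cap B(a,\eta)$ is contained in $W^s_\delta(a)$.
\end{enumerate}
We do not assume local product structure. Consider the invariant sets
$$\Sigma^s=\bigcup_{a\in J^*}\fri\big(K\cap W^s(a)\big)\quad\text{and}\quad \Sigma^u=\bigcup_{a\in J^*}\fri\big(K\cap W^u(a)\big).$$
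Thus a point of $W^s(a)$ lies in $\Sigma^s$ when it belongs to $K$ but has no intrinsic neighborhood contained in $K$.

\begin{lem}\label{lem:nodisk}
We have $J^*\subset W^s_\delta(J^*)\cap W^u_\delta(J^*)\subset\Sigma^s\cap\Sigma^u$.
\end{lem}

\begin{proof}
The first inclusion is clear. Let $x\in W^s_\delta(a)\cap W^u_\delta(b)$, with $a,b\in J^*$. Its orbit is bounded, so $x\in K$. It suffices to show that any holomorphic map $\phi:\dd\to K$ with $\phi(0)=x$ is constant. The family $(f^n\circ\phi)_{n\in\zz}$ is uniformly bounded, hence equicontinuous at $0$. So for small $\zeta$ the point $\phi(\zeta)$ lies in $W^s_{2\delta}(a)\cap W^u_{2\delta}(b)$, which equals $\set{x}$ by (H2).
\end{proof}

\begin{lem}\label{lem:peak}
Let $a\in J^*$, $x\in\Sigma^s\cap D^s(a)$ and $\kappa>0$. There is a pluriharmonic function $g$ on $\cd$ such that
$$g(x)<\kappa\quad\text{and}\quad g(y)\geq\norm{y-x}\ \text{ for all }y\in K\cap D^s(a).$$
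The same holds with $u$ in place of $s$.
\end{lem}

\begin{proof}
Write $D^s(a)=\phi(\overline\dd)$, where $\phi$ is holomorphic near $\overline\dd$ and $\pi\circ\phi=\mathrm{id}$ for some affine map $\pi:\cd\to\cc$. By the maximum principle for $G\circ\phi$, the compact set
$$L=\set{\zeta\in\overline\dd:\ \phi(\zeta)\in K}$$
has connected complement. Since $x\in\Sigma^s$, we have $\pi(x)\in\fr L$. By (P1) there is a polynomial $P$ such that
$$\norm{\phi-x}<\re P<\norm{\phi-x}+\kappa\quad\text{on }\fr L.$$
The first inequality extends to $L$ because $\norm{\phi-x}$ is subharmonic. Take $g=\re P\circ\pi$.
\end{proof}

\section{Proof of the main theorem: the local part}\label{sec:local}

A \emph{barrier} at a point $x\in K$ is a pair $(Q,h)$, where $Q$ is a bounded open neighborhood of $x$ and $h$ is a pluriharmonic function on $\cd$, such that
$$h(x)>0\quad\text{and}\quad h<0\ \text{ on }K\cap\fr Q.$$
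Since $K$ is invariant, $f^{\pm1}$ carries barriers to barriers. Note also that $G$ is bounded below by a positive constant on the compact set $\fr Q\cap\set{h\geq 0}$. So after multiplying $h$ by a small positive number, we can always arrange that
\begin{equation}\label{eq:barrier}
h(x)>G(x)=0\quad\text{and}\quad h<G\ \text{ on }\fr Q.
\end{equation}

\begin{step}\label{step:barrier}
Every $x\in\Sigma^s\cup\Sigma^u$ admits barriers $(Q,h)$ with $\diam Q$ arbitrarily small.
\end{step}

\begin{proof}
By symmetry we may assume that $x\in\Sigma^s$. Replacing $x$ by a forward iterate, we may also assume that $x\in W^s_\delta(a)$ for some $a\in J^*$. Write $x_n=f^n(x)$. All cluster values of $(x_n)$ lie in $J^*$. Fix an infinite set $I\subset\nn$ along which $x_n$ converges to some $b\in J^*$. Given $0<\e\leq\delta$, let
$$Q_n=\set{y:\ \big\Vert f^k(y)-x_k\big\Vert<\e\ \text{ for }0\leq k\leq n}\subset B(x,\e).$$
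We will find a barrier with $Q=Q_n$ for large $n\in I$.

Let $X\subset K\times K$ be the compact set of all limits
$$(y,y')=\lim\big(y_n,f^n(y_n)\big),\qquad y_n\in K\cap\fr Q_n,$$
where $n\to\infty$ along a subsequence of $I$. For such a sequence and fixed $k\geq0$, we have for $n\geq k$
$$\big\Vert f^k(y_n)-x_k\big\Vert\leq\e\quad\text{and}\quad\big\Vert f^{-k}(f^n(y_n))-f^{-k}(x_n)\big\Vert\leq\e.$$
In the limit, $y\in W^s_{2\delta}(a)$ and $y'\in W^u_\delta(b)$. So by (H1),
\begin{equation}\label{eq:ends}
X\subset\big(K\cap D^s(a)\big)\times\big(K\cap D^u(b)\big).
\end{equation}

We claim that $(x,b)\notin X$. Suppose that $y_n\to x$ and $f^n(y_n)\to b$. Since $y_n\in\fr Q_n$, there is $0\leq k_n\leq n$ with $\norm{f^{k_n}(y_n)-x_{k_n}}=\e$. The distance between the orbits of $y_n$ and $x$ tends to $0$ at times $0$ and $n$. By continuity of $f^{\pm1}$, this forces $k_n\to\infty$ and $n-k_n\to\infty$. Let $(c,c')$ be a cluster value of $(x_{k_n},f^{k_n}(y_n))$. Then $c\in J^*$, $\norm{c'-c}=\e$, and $\norm{f^j(c')-f^j(c)}\leq\e$ for all $j\in\zz$. Thus $c$ and $c'$ are distinct points of $W^s_\delta(c)\cap W^u_\delta(c)$. This contradicts (H2) and proves the claim.

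By compactness there is $\kappa>0$ such that $\norm{y-x}+\norm{y'-b}\geq3\kappa$ on $X$. We have $x\in\Sigma^s$ by assumption and $b\in\Sigma^u$ by Lemma~\ref{lem:nodisk}. Apply Lemma~\ref{lem:peak} at $x\in D^s(a)$ and at $b\in D^u(b)$. In view of \eqref{eq:ends}, we get pluriharmonic functions $g^s$ and $g^u$ on $\cd$ such that
$$g^s(x)+g^u(b)<2\kappa\quad\text{and}\quad g^s(y)+g^u(y')\geq3\kappa\ \text{ for all }(y,y')\in X.$$
Put
$$h_n=2\kappa-g^s-g^u\circ f^n.$$
For large $n\in I$, the first inequality gives $h_n(x)>0$. The second one, with the definition of $X$, gives $h_n<0$ on $K\cap\fr Q_n$. So $(Q_n,h_n)$ is a barrier at $x$.
\end{proof}

\begin{step}\label{step:boundary}
We have $\Sigma^s=\Sigma^u=W^s_\delta(J^*)\cap W^u_\delta(J^*)=J^*$.
\end{step}

\begin{proof}
By Lemma~\ref{lem:nodisk} it suffices to show that $\Sigma^s\cup\Sigma^u\subset J^*$. Suppose that $x\in\Sigma^s\cup\Sigma^u$ is not in $J^*$. By Step~\ref{step:barrier} there is a barrier $(Q,h)$ at $x$ satisfying \eqref{eq:barrier}, with $Q$ disjoint from $J^*$. By (F2), $(dd^cG)^2=0$ in $Q$. So (P2) gives $h\leq G$ in $Q$, which is false at $x$.
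\end{proof}

The next step is the same comparison, carried out along a stable manifold.

\begin{step}\label{step:isolated}
Every $x\in J^*$ has a neighborhood $U$ such that
$$J^+\cap U\subset W^s_\delta(J^*)\quad\text{and}\quad J^-\cap U\subset W^u_\delta(J^*).$$
Consequently, $J^*$ is open in $J$.
\end{step}

\begin{proof}
By Lemma~\ref{lem:nodisk} and Step~\ref{step:barrier}, there is a barrier $(Q,h)$ at $x$ satisfying \eqref{eq:barrier}, with $\diam Q<\eta$. Let
$$U=\set{y\in Q:\ h(y)>G(y)},$$
which is an open neighborhood of $x$. Fix a saddle periodic point $p$. Since $W^s(p)$ is dense in $J^+$ and $W^s_\delta(J^*)$ is closed, the first inclusion will follow if we show that every $y\in W^s(p)\cap U$ lies in $W^s_\delta(J^*)$.

Let $\psi:\cc\to W^s(p)$ be a biholomorphism with $\psi(0)=y$, and let $\Omega$ be the connected component of $0$ in $\psi^{-1}(Q)$. Since $\psi$ is unbounded, $\Omega\neq\cc$.

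We claim that $\psi(\Omega)$ meets $\Sigma^s$. Otherwise, near each point of $\Omega$, the function $G\circ\psi=G^-\circ\psi$ is either positive or identically zero. In both cases it is harmonic. Define
$$\sigma=\max\big((h-G)\circ\psi,\,0\big)\ \text{ on }\Omega,\qquad\sigma=0\ \text{ on }\cc\setminus\Omega.$$
Since $\psi(\fr\Omega)\subset\fr Q$, it follows from \eqref{eq:barrier} that $\sigma$ vanishes near $\fr\Omega$. Hence $\sigma$ is subharmonic on $\cc$. It is bounded because $Q$ is bounded, so it is constant by Liouville's theorem. But $\sigma(0)>0$, while $\sigma$ vanishes outside $\Omega$. This proves the claim.

By Step~\ref{step:boundary}, $\psi(\Omega)$ therefore contains a point $a\in J^*$. Then $W^s(a)=W^s(p)$, and $\psi(\Omega)$ is an intrinsically connected subset of $W^s(a)\cap B(a,\eta)$ containing $a$. By (H3), $y\in W^s_\delta(a)$, as required.

The second inclusion is proved in the same way, with the same $U$, using $W^u(p)$. Together with Step~\ref{step:boundary}, the two inclusions give $J\cap U\subset J^*$.
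\end{proof}

\section{Proof of the main theorem: the global part}\label{sec:global}

Replacing $f$ by $f^{-1}$ if necessary, we assume that $\abs{\jac(f)}\leq1$.

\begin{lem}\label{lem:volume}
We have $J^+\cap K=J$.
\end{lem}

\begin{proof}
Clearly $J\subset J^+\cap K$. A point of $(J^+\cap K)\setminus J$ would lie in $\fr K^+$ and in the interior of $K^-$. Near it we could find an open ball $B\subset K^-$ on which $t<G^+<dt$ for some $t>0$. Since $G^+\circ f^{-n}=d^{-n}G^+$, the sets $f^{-n}(B)$, $n\geq0$, would be pairwise disjoint and contained in the compact set $\set{G\leq dt}$. This is impossible, because each of them has volume at least that of $B$.
\end{proof}

\begin{step}
Conclusion.
\end{step}

By Step~\ref{step:isolated}, $Y=J\setminus J^*$ is a compact invariant set. Suppose that it is not empty. Choose disjoint open neighborhoods $N$ of $Y$ and $N^*$ of $J^*$, so small that $f(N)\cap N^*=\emptyset$. For $t>0$, consider the compact set
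$$A_t=J^+\cap\set{G\leq t}.$$
On $J^+$ we have $G=G^-$ and $G^-\circ f=G^-/d$, so $f(A_t)\subset A_t$. As $t\to0$, the sets $A_t$ decrease to $J^+\cap K$, which is $J$ by Lemma~\ref{lem:volume}. So we can fix $t>0$ with $A_t\subset N\cup N^*$, and then
$$f(A_t\cap N)\subset A_t\cap N.$$
Let $p$ be a saddle periodic point. The set $A_t\cap N$ is a neighborhood of $Y$ in $J^+$, so by (F3) it contains a point of $W^s(p)$. The forward orbit of this point stays in $N$. It also converges to the cycle of $p$, which lies in $N^*$. This contradiction shows that $J=J^*$. \qed

\end{document}
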